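\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,thmtools,thm-restate,parskip,enumitem,hyperref}
\setlist[enumerate]{label=(\arabic*)}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Inn}{Inn}
\DeclareMathOperator{\Fact}{Fact}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Nm}{Nm}

\title{Linearity for automorphism groups of free products}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
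We characterise the (freely indecomposable, not infinite cyclic) groups $A,B,C$ for which $\Aut(A*B)$ and $\Out(A*B*C)$ are linear, in every characteristic. Each factor must have an automorphism-invariant matrix coefficient that vanishes only at the identity. This condition is necessary for any number of factors, and it obstructs linearity even when there are no transvections. For higher rank lattices it amounts to cocompactness. We also sharpen the theorem of Formanek and Procesi: if $\Aut(A*\Z)$ is linear in characteristic zero, then $A$ is virtually abelian.
\end{abstract}

\section{Introduction}

A group is \emph{linear} (in characteristic $p\geq 0$) if it embeds in $\GL_n(K)$ for some field $K$ (of characteristic $p$). Linearity in a given characteristic passes to finite free products \cite{Nisnevich,Wehrfritz}, but not to their automorphism groups. Formanek and Procesi proved in \cite{FP} that $\Aut(F_n)$ is not linear for $n\geq3$, whereas $\Aut(F_2)$ is linear by \cite{DFG} and \cite{Krammer}. Recently Hanany showed in \cite{Hanany} that, for $n\geq 3$, the inner automorphisms have virtually unipotent image in every finite-dimensional complex representation of $\Aut(F_n)$. Avni and Gelander showed in \cite{AG} that $\Aut(A*\Z)$ can be linear only if $A$ is virtually solvable, recovering the non-linearity theorem of \cite{FP}.

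All of these obstructions use transvections, and so need an infinite cyclic free factor. Free products without such factors are the subject of Andrew's work on Serre's Property (FA) in \cite{Andrew}. The basic cases there are $\Aut(G)$ for two factors and $\Out(G)$ for three, both of which act on trees. We decide linearity in these two cases, and give an obstruction that applies to any number of factors. For example:

\begin{cor}\label{cor:lattices}
Let $A$ and $B$ be lattices in connected, centre-free, simple Lie groups of real rank at least two. Then $\Aut(A*B)$ is linear if and only if both lattices are cocompact.
\end{cor}

So $\Aut(\SL_3(\Z)*\SL_3(\Z))$ is not linear, although both factors are linear and have finite outer automorphism group.

The general answer uses the following notion. A function $f\colon A\to K$ is \emph{representative} if it is a linear combination of the matrix entries of a finite-dimensional representation of $A$ over the field $K$.

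\begin{defn}
A group $A$ is \emph{separated} in characteristic $p$ if, over some field of characteristic $p$, it has an $\Aut(A)$-invariant representative function $f$ with $f^{-1}(0)=\{1\}$.
\end{defn}

Our first main result constructs faithful representations.

\begin{restatable*}{thm}{sufficient}\label{thm:sufficient}
Let $G=G_1*\dots*G_k$, where every $G_i$ is separated in characteristic $p$. Then $G\rtimes\prod_i\Aut(G_i)$ is linear in characteristic $p$. If the factors are non-trivial, freely indecomposable and not infinite cyclic, then so are
\begin{enumerate}
\item $\Aut(G)$, when $k=2$; and
\item $\Out(G)$, when $k=3$.
\end{enumerate}
\end{restatable*}

The second shows that the hypothesis cannot be weakened.

\begin{restatable*}{thm}{necessary}\label{thm:necessary}
Let $A,B,C$ be any non-trivial groups. If either $\Aut(A*B)$ or $\Out(A*B*C)$ is linear in characteristic $p$, then $A$ is separated in characteristic $p$.
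\end{restatable*}

Being separated is much stronger than being linear. In characteristic zero it forces every solvable subgroup to be virtually abelian (Proposition \ref{prop:obstructions}). This improves the results of \cite{FP} and \cite{AG} in that characteristic.

\begin{cor}\label{cor:Z}
If $\Aut(A*\Z)$ is linear in characteristic zero, then $A$ is virtually abelian.
\end{cor}

The criterion can also be made explicit for solvable factors. If $A$ has a finite index normal subgroup $N\cong\Z^n$, its \emph{holonomy representation} is the action of $A$ on $N\otimes\Q$ by conjugation.

\begin{cor}\label{cor:solvable}
Let $A$ and $B$ be non-trivial, finitely generated, virtually solvable groups, neither infinite cyclic nor infinite dihedral. Then $\Aut(A*B)$ is linear in characteristic zero if and only if both are virtually abelian, with holonomy representations that are multiplicity-free over $\Q$.
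\end{cor}

\begin{cor}\label{cor:manifolds}
Let $M$ be the connected sum of $k\geq3$ closed, orientable, non-simply-connected $3$-manifolds.
\begin{enumerate}
\item If $k=3$ and each summand is spherical or hyperbolic, then $\Out(\pi_1M)$ is linear.
\item If some summand is modelled on $\mathrm{Nil}$, $\mathrm{Sol}$ or $\widetilde{\SL}_2$, or is the product of a circle and a surface of positive genus, then $\Out(\pi_1M)$ is not linear over any field.
\end{enumerate}
\end{cor}

The obstruction applies outside free products too. Aramayona and Mart\'inez-P\'erez used \cite{FP} and transvections between non-adjacent vertices to find right-angled Artin groups with non-linear automorphism group \cite{AMP}. For adjacent vertices a single transvection is enough.

\begin{cor}\label{cor:raag}
Suppose a finite graph $\Gamma$ has distinct vertices $s,z$ such that the star of $s$ is contained in the star of $z$, and some vertex lies outside the star of $z$. Then the automorphism group of the right-angled Artin group $A_\Gamma$ is not linear over any field.
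\end{cor}

These results fall short of a classification for all free products. We do not decide whether $\Aut(G)$ is linear when $G$ has three or more factors, all separated; the free product of four copies of $\Z/2\Z$ is an example. The related question of Bardakov on the group of conjugating automorphisms of $F_n$ \cite[Problem 15.9]{Kourovka} is not settled here. Nor is the linearity of $\Aut(A*\Z)$ for every separated, virtually abelian $A$.

\begin{rem}
Proving faithfulness by computing a leading coefficient in a transcendental parameter is a classical method \cite{Nisnevich,Wehrfritz,Shalen}. The additional point in Theorem \ref{thm:sufficient} is that an invariant function supplies conjugating matrices that commute with all factor automorphisms. Characteristic polynomials that are constant on automorphism orbits, as used in Theorem \ref{thm:necessary}, are also the starting point of \cite{AG}.
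\end{rem}

\section{Background}

Automorphisms act on the left, and all representations are finite-dimensional.

\subsection{Representative functions}

Sums and products of representative functions are representative, by taking direct sums and tensor products of representations. So is the extension by zero of a representative function on a finite index subgroup, by induction of representations. We may always enlarge the field, and so take it to be algebraically closed when convenient.

\begin{lem}\label{lem:algebra}
Let $Q\leq\Aut(A)$, and let $f\colon A\to K$ be a $Q$-invariant representative function. Then there are a finite-dimensional $K$-algebra $R$ on which $Q$ acts by automorphisms, a $Q$-equivariant homomorphism $\rho\colon A\to R^\times$, and a $Q$-invariant linear map $\lambda\colon R\to K$, such that $f=\lambda\circ\rho$. Further,
\begin{enumerate}
\item if $f^{-1}(0)=\{1\}$, then $\rho$ is injective;
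\item if $\Inn(A)\leq Q$, then $\lambda(uv)=\lambda(vu)$ for all $u,v\in R$.
\end{enumerate}
\end{lem}
\begin{proof}
Extend $f$ linearly to the group algebra $K[A]$, and let
\[
I=\{u\in K[A] : f(xuy)=0\text{ for all }x,y\in A\}.
\]
This is a $Q$-invariant ideal on which $f$ vanishes. It contains the kernel in $K[A]$ of any representation giving $f$, so it has finite codimension. Take $R=K[A]/I$, with the induced maps.

If $\rho(a)=1$ then $f(a)=f(1)$, which gives (1). Invariance under inner automorphisms says that $f(xy)=f(yx)$ for $x,y\in A$, and (2) follows by linearity.
\end{proof}

\begin{lem}\label{lem:finite_index}
Suppose a representative function $f$ on $A$ has $f^{-1}(0)=\{1\}$ and is invariant under a finite index subgroup of $\Aut(A)$. Then $A$ is separated.
\end{lem}
\begin{proof}
Multiply together the finitely many functions in the $\Aut(A)$-orbit of $f$.
\end{proof}

\begin{lem}\label{lem:one_function}
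Let $\rho\colon A\to\GL_n(K)$ be a representation, and let $\mathcal P$ be a set of regular functions on $\GL_n$ over $K$. Suppose that $P\circ\rho$ is invariant under $Q\leq \Aut(A)$ for every $P\in\mathcal P$. Then, over an extension of $K$, there is a $Q$-invariant representative function whose zeros are the common zeros of the $P\circ\rho$.
\end{lem}
\begin{proof}
By the Hilbert basis theorem, finitely many $P_1,\dots,P_m\in\mathcal P$ generate the same ideal as $\mathcal P$. Each $P_j\circ\rho$ is a polynomial in the entries of $\rho$ and $(\det\rho)^{-1}$, so it is representative. Take $\sum_j t_j(P_j\circ\rho)$, where the $t_j$ are independent indeterminates over $K$.
\end{proof}

\subsection{Unipotent elements}

We use Kolchin's theorem that a group of unipotent matrices is nilpotent. In positive characteristic, unipotent matrices have finite order. In characteristic zero, a non-trivial unipotent matrix $g$ has infinite order, and $\log g$ is a polynomial in $g$.

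The following facts about linear algebraic groups over an algebraically closed field can be found in \cite{Borel}. The derived subgroup of a connected solvable group is unipotent. In characteristic zero:
\begin{itemize}
\item the logarithm of a unipotent element lies in the Lie algebra;
\item if $H$ is connected with Lie algebra $\mathfrak h$, then $[H,H]$ has Lie algebra $[\mathfrak h,\mathfrak h]$;
\item a connected group acts trivially on a rational module if its Lie algebra does.
\end{itemize}
We will apply these to subgroups of $R^\times$, for $R$ as in Lemma \ref{lem:algebra}. This is an algebraic group with Lie algebra $R$ and bracket $[u,v]=uv-vu$. Eigenvalues always refer to left multiplication on $R$.

\subsection{Automorphisms of free products}

A free product of two non-trivial groups has trivial centre, and a non-trivial free factor is its own normaliser. For $G=G_1*\dots*G_k$, write $\Fact(G)=\prod_i\Aut(G_i)$ for the group of factor automorphisms.

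\begin{prop}\label{prop:structure}
Suppose the $G_i$ are non-trivial, freely indecomposable and not infinite cyclic. Then $G\rtimes\Fact(G)$ is isomorphic to a finite index subgroup of
\begin{enumerate}
\item $\Aut(G)$, when $k=2$; and
\item $\Out(G)$, when $k=3$.
\end{enumerate}
\end{prop}
\begin{proof}
By the work of Fouxe-Rabinovitch \cite{FR} (see also \cite{Gilbert}), the factor automorphisms and partial conjugations generate a finite index subgroup of $\Aut(G)$. When $k=2$, each partial conjugation is the product of an inner automorphism and a factor automorphism. An inner automorphism preserving both factors is trivial. So this subgroup is $\Inn(G)\rtimes\Fact(G)$, and $\Inn(G)\cong G$.

When $k=3$, the image of this subgroup in $\Out(G)$ is computed by Collins and Gilbert in \cite[4.1 and 4.2]{CG}; see also \cite[Section 4 and Appendix A]{Andrew} for isomorphic factors. It is $\hat G\rtimes\Fact(G)$. Here $\hat G\cong G$ is the free product of the groups conjugating $G_1$ by $G_2$, $G_2$ by $G_3$, and $G_3$ by $G_1$. The action of $\Fact(G)$ is its natural action on the conjugating elements.
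\end{proof}

\section{Sufficient conditions}

We first construct the representations, and then give three sources of separated groups.

\sufficient

\begin{proof}
Choose functions $f_i$ showing that the $G_i$ are separated, over a common infinite field $K$. Let $R_i,\rho_i,\lambda_i$ be given by Lemma \ref{lem:algebra}, and write $1_i$ for the identity of $R_i$. Set
\[
E=K^2\oplus R_1\oplus\dots\oplus R_k.
\]
Define a representation $\pi$ of $\prod_i(G_i\rtimes\Aut(G_i))$ on $E$ as follows. An element $(a,\alpha)$ of the $i$th factor acts on $R_i$ by $u\mapsto\rho_i(a)\alpha(u)$, and acts trivially on the other summands.

Choose pairwise linearly independent vectors $e_1,\dots,e_k\in K^2$, and put $\varepsilon_i(x)=\det(e_i,x)$. So $\varepsilon_i(e_j)=0$ exactly when $i=j$. Define endomorphisms $N_i$ and $M_i$ of $E$ by
\begin{align*}
N_i(x,u_1,\dots,u_k)&=\lambda_i(u_i)e_i+\varepsilon_i(x)1_i,\\
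M_i(x,u_1,\dots,u_k)&=\varepsilon_i(x)e_i.
\end{align*}
Since $1_i$ and $\lambda_i$ are invariant under $\Aut(G_i)$, each $N_i$ commutes with $\pi(\Fact(G))$. Since $\varepsilon_i(e_i)=0$ and $\lambda_i(\rho_i(a))=f_i(a)$, we have
\begin{equation}\label{eq:corner}
N_i\pi(a)N_i=f_i(a)M_i\qquad\text{for all }a\in G_i.
\end{equation}
Taking $a=1$ gives $N_i^2=0$. So, for an indeterminate $t$, the matrix $1+tN_i$ has inverse $1-tN_i$. Put
\begin{align*}
\sigma(a)&=(1+tN_i)\pi(a)(1-tN_i)&&\text{for }a\in G_i,\\
\sigma(\alpha)&=\pi(\alpha)&&\text{for }\alpha\in\Fact(G).
\end{align*}
The first line defines a representation of each $G_i$, and hence of $G$. Because $\pi(\alpha)$ commutes with each $N_i$, we have $\sigma(\alpha)\sigma(a)\sigma(\alpha)^{-1}=\sigma(\alpha(a))$. So $\sigma$ is a representation of $G\rtimes\Fact(G)$ over $K[t]$.

We check that it is faithful. By \eqref{eq:corner}, for $a\in G_i$ the matrix $\sigma(a)$ has degree at most two in $t$, and its coefficient of $t^2$ is $-f_i(a)M_i$. Let $g=a_1\cdots a_m$ be a non-empty reduced word, so that $1\neq a_j\in G_{i_j}$ and $i_j\neq i_{j+1}$. The coefficient of $t^{2m}$ in $\sigma(g)$ sends $x\in K^2$ to
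\[
(-1)^m\,\prod_{j=1}^m f_{i_j}(a_j)\,\prod_{j=1}^{m-1}\varepsilon_{i_j}(e_{i_{j+1}})\;\varepsilon_{i_m}(x)\,e_{i_1}.
\]
Every term in both products is non-zero, so $\sigma(g)$ is not constant in $t$. Hence $\sigma(g\alpha)\neq1$ for all $\alpha\in\Fact(G)$, and the kernel of $\sigma$ lies in $\Fact(G)$. But $\pi$ is injective on $\Fact(G)$, since each $\rho_i$ is injective and equivariant. So $\sigma$ is faithful.

Parts (1) and (2) follow from Proposition \ref{prop:structure}, by inducing $\sigma$ from a finite index subgroup.
\end{proof}

\begin{prop}\label{prop:no_unipotents}
A group $A$ is separated in characteristic $p$ in either of the following cases.
\begin{enumerate}
\item The holomorph $A\rtimes\Aut(A)$ has a representation in characteristic $p$ in which no non-trivial element of $A$ has unipotent image.
\item The group $\Out(A)$ is finite, and $A$ itself has such a representation.
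\end{enumerate}
\end{prop}
\begin{proof}
Let $\mathcal P$ be the set of coefficients of $\det(T-X)-(T-1)^n$, viewed as functions of $X\in\GL_n$. These are invariant under conjugation, and their common zeros are the unipotent matrices. For (1), apply Lemma \ref{lem:one_function} with $Q=\Aut(A)$. For (2), apply it with $Q=\Inn(A)$ and then use Lemma \ref{lem:finite_index}.
\end{proof}

Part (2) shows that finite groups are separated in characteristic zero. So are the fundamental groups of closed orientable hyperbolic $3$-manifolds, and the cocompact lattices in Corollary \ref{cor:lattices}. Indeed, they have finite outer automorphism group by Mostow rigidity \cite{Mostow}, and their faithful adjoint representations contain no non-trivial unipotents.

\begin{prop}\label{prop:multiplicity_free}
A finitely generated virtually abelian group $A$ with multiplicity-free holonomy representation is separated in characteristic zero.
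\end{prop}
\begin{proof}
Choose a characteristic subgroup $N\cong\Z^n$ of finite index, and put $F=A/N$. Write $N\otimes\Q=\bigoplus_iV_i$, with the $V_i$ pairwise non-isomorphic irreducible $\Q F$-modules. Each $D_i=\End_F(V_i)$ is a division algebra. Let $\Nm(d)$ be the determinant over $\Q$ of left multiplication by $d$ on $D_i$. It is multiplicative and vanishes only at $d=0$.

Choose a basis for each $V_i$ as a left $D_i$-module, giving each $v\in N$ coordinates $v_{ij}\in D_i$. The polynomial
\[
P(v)=\sum_{i,j}\Nm(v_{ij})^2
\]
vanishes on $N$ only at the identity. Define $f$ to be $P$ on $N$ and $1$ on $A\setminus N$. Polynomials on $\Z^n$ are representative, so $f$ is representative, and $f^{-1}(0)=\{1\}$.

The automorphisms of $A$ acting trivially on $F$ form a finite index subgroup of $\Aut(A)$. Any such automorphism commutes with the action of $F$ on $N$, so it acts on each $V_i$ by some $d_i\in D_i$. It preserves the lattice $N\cap V_i$, so $\Nm(d_i)=\pm1$. It therefore preserves $f$, and Lemma \ref{lem:finite_index} applies.
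\end{proof}

\section{Necessary conditions}

\necessary

The function we need comes from characteristic polynomials of words in a variable element and a fixed one. We give the construction for an arbitrary group, for use in Corollary \ref{cor:raag}.

\begin{prop}\label{prop:function}
Let $G$ be a group, let $Q\leq\Aut(G)$ fix an element $b$, and let $\sigma\colon G\rtimes Q\to\GL_n(K)$ be a representation. Then, over an extension of $K$, there is a $Q$-invariant representative function $f$ on $G$ such that
\begin{enumerate}
\item $f(1)=0$; and
\item if $f(a)=0$, then the normal closure of $a$ in $\langle a,b\rangle$ has nilpotent image under $\sigma$.
\end{enumerate}
\end{prop}
\begin{proof}
Let $W$ be the normal closure of $x$ in the free group on $x$ and $y$. Let $\mathcal P$ consist of all coefficients of the polynomials
\[
\det\bigl(T-w(X,\sigma(b))\bigr)-(T-1)^n\qquad(w\in W),
\]
viewed as regular functions of $X\in\GL_n$. They are unchanged when $X$ is conjugated by a matrix commuting with $\sigma(b)$, and in particular by an element of $\sigma(Q)$. By Lemma \ref{lem:one_function}, there is a $Q$-invariant representative function $f$ such that $f(a)=0$ exactly when $\sigma(w(a,b))$ is unipotent for all $w\in W$.

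Since $w(1,b)=1$ for all $w\in W$, we get (1). The elements $w(a,b)$ form the normal closure of $a$ in $\langle a,b\rangle$, so (2) follows from Kolchin's theorem.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:necessary}]
Extending automorphisms by the identity on $C$ gives a homomorphism $\Aut(A*B)\to\Out(A*B*C)$. It is injective, since only the identity normalises both $A*B$ and $C$. So in either case $\Aut(G)$ is linear in characteristic $p$, where $G=A*B$.

Let $Q=\Aut(A)$, acting trivially on $B$, and choose $1\neq b\in B$. Compose the natural map $G\rtimes Q\to\Aut(G)$ with a faithful representation. The result is injective on $G$, as $G$ has trivial centre. Let $f$ be given by Proposition \ref{prop:function}.

If $1\neq a\in A$, then the normal closure of $a$ in $\langle a,b\rangle$ contains $\langle a\rangle*\langle bab^{-1}\rangle$. This group is non-trivial with trivial centre, so it is not nilpotent, and hence $f(a)\neq0$. The restriction of $f$ to $A$ therefore shows that $A$ is separated.
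\end{proof}

\begin{rem}
The holomorphs of $A$ and $B$ embed in $\Aut(A*B)$. Suppose that $A$ and $B$ are non-trivial, torsion-free, freely indecomposable and not infinite cyclic, and that $p>0$. Then Proposition \ref{prop:no_unipotents}(1) and Theorem \ref{thm:sufficient} show that $\Aut(A*B)$ is linear in characteristic $p$ if and only if both holomorphs are. This fails in characteristic zero: $\Z^2\rtimes\GL_2(\Z)$ is linear, but $\Z^2$ is not separated, by Proposition \ref{prop:obstructions} below.
\end{rem}

To apply Theorem \ref{thm:necessary}, we need elements that no invariant function can distinguish from the identity. The next lemma finds them, by a variant of the familiar trace argument for nilpotence.

\begin{lem}\label{lem:invisible}
In the setting of Lemma \ref{lem:algebra}, suppose that $K$ has characteristic zero and $\rho(z)$ is unipotent, and put $Z=\log\rho(z)$. Then $f(z)=f(1)$ in either of the following cases.
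\begin{enumerate}
\item $Z=\alpha(u)-u$ for some $u\in R$ and some $\alpha\in Q$ fixing $z$.
\item $\Inn(A)\leq Q$, and $Z=\sum_i[u_i,v_i]$, where $u_i,v_i\in R$ and each $v_i$ commutes with $Z$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $j\geq0$. In the first case $Z^{j+1}=\alpha(uZ^j)-uZ^j$, and in the second $Z^{j+1}=\sum_i[u_iZ^j,v_i]$. Either way $\lambda(Z^{j+1})=0$. So $f(z)=\lambda(\exp Z)=\lambda(1)=f(1)$.
\end{proof}

\begin{lem}\label{lem:transvection}
Suppose $s,z\in A$ commute, and $\alpha\in\Aut(A)$ satisfies $\alpha(s)=sz$ and $\alpha(z)=z$. If $f$ is an $\alpha$-invariant representative function over any field, then $f(z^m)=f(1)$ for some $m\geq1$.
\end{lem}
\begin{proof}
Apply Lemma \ref{lem:algebra} with $Q=\langle\alpha\rangle$, over an algebraically closed field. For every $j$, the element $\rho(s)\rho(z)^j=\alpha^j(\rho(s))$ has the same eigenvalues as $\rho(s)$. Triangularising $\rho(s)$ and $\rho(z)$ simultaneously shows that the eigenvalues of $\rho(z)$ are roots of unity. In positive characteristic $\rho(z)$ then has finite order, and we are done.

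In characteristic zero, choose $m\geq 1$ with $\rho(z^m)$ unipotent. Let $s_u,z_u\in R$ be the unipotent parts of $\rho(s)$ and $\rho(z)$. They commute, and $\alpha(s_u)=s_uz_u$ by uniqueness of the Jordan decomposition. So
\[
\log\rho(z^m)=m\log z_u=\alpha(m\log s_u)-m\log s_u,
\]
and Lemma \ref{lem:invisible}(1) applies to $z^m$.
\end{proof}

\begin{prop}\label{prop:obstructions}
A group $A$ is not separated in any characteristic if
\begin{enumerate}
\item there are $s,z,\alpha$ as in Lemma \ref{lem:transvection}, with $z$ of infinite order; or
\item some subgroup $H$ has a central element $z$ of infinite order lying in $[H,H]$; or
\item $A$ is a non-cocompact lattice in a connected, centre-free, simple Lie group of real rank at least two.
\end{enumerate}
It is not separated in characteristic zero if
\begin{enumerate}[resume]
\item it has a solvable subgroup $S$ that is not virtually abelian.
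\end{enumerate}
\end{prop}
\begin{proof}
Suppose $f$ shows that $A$ is separated, over an algebraically closed field. Take $R,\rho,\lambda$ from Lemma \ref{lem:algebra} with $Q=\Aut(A)$; then $\rho$ is injective. In each case we reach a contradiction.

(1) By Lemma \ref{lem:transvection}, $f$ vanishes at a non-trivial power of $z$.

(2) Each generalised eigenspace of $\rho(z)$ is $H$-invariant, and $z$ has determinant one on it since $z\in[H,H]$. So the eigenvalues of $\rho(z)$ are roots of unity. In positive characteristic this contradicts the injectivity of $\rho$.

In characteristic zero, choose $H_0\leq H$ of finite index $d$ such that $\rho(H_0)$ has connected Zariski closure, with Lie algebra $\mathfrak h$. Replacing $z$ by a power, assume that $z\in H_0$ and that $\rho(z)$ is unipotent. The transfer $H\to H_0/[H_0,H_0]$ kills $z$, because $z\in[H,H]$. It also sends $z$ to the class of $z^d$, because $z$ is central. So $z^d\in[H_0,H_0]$, and $Z=\log\rho(z^d)$ lies in $[\mathfrak h,\mathfrak h]$. Since $Z$ commutes with $\mathfrak h$, Lemma \ref{lem:invisible}(2) gives $f(z^d)=0$.

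(3) By Margulis \cite[Chapter IX, \S6]{Margulis}, a representation of $A$ in positive characteristic has finite image, and in characteristic zero the Zariski closure of its image has semisimple Lie algebra. Since $\rho$ is injective, the characteristic is zero.

By \cite{LMR}, there is an element $z\in A$ of infinite order such that $z^j$ has word length $O(\log j)$. The eigenvalues of $\rho(z)$ are then roots of unity: otherwise one of them would have absolute value different from one in some local field, forcing linear growth of word length. Replacing $z$ by a power, assume that $\rho(z)$ is unipotent. By the Jacobson--Morozov theorem, $Z=\log\rho(z)$ equals $[u,Z]$ for some $u\in R$. So $f(z)=0$ by Lemma \ref{lem:invisible}(2).

(4) Passing to a finite index subgroup, assume that $\rho(S)$ has connected Zariski closure, with Lie algebra $\mathfrak s$. Then $[S,S]$ is non-trivial and has unipotent image, so it is torsion-free and nilpotent. Its centre $N$ is therefore a non-trivial, torsion-free, abelian normal subgroup of $S$. If $N$ is central in $S$, then (2) applies.

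Otherwise, choose $x\in S$ and $y\in N$ with $z=xyx^{-1}y^{-1}\neq1$. Let $\mathfrak n$ be the linear span of $\log\rho(N)$. Its elements commute with each other, and it is invariant under conjugation by the closure of $\rho(S)$. This closure is connected, so it acts trivially on $\mathfrak n/[\mathfrak s,\mathfrak n]$. Writing $Y=\log\rho(y)$, we get
\[
Z=\log\rho(z)=\rho(x)Y\rho(x)^{-1}-Y\in[\mathfrak s,\mathfrak n].
\]
Since $Z\in\mathfrak n$ commutes with $\mathfrak n$, Lemma \ref{lem:invisible}(2) gives $f(z)=0$.
\end{proof}

It remains to deduce the corollaries stated in the introduction.

\begin{proof}[Proof of Corollary \ref{cor:lattices}]
These lattices have Property (T), hence Property (FA), so they are freely indecomposable and not infinite cyclic. The cocompact ones are separated in characteristic zero by Proposition \ref{prop:no_unipotents}. The others are not separated in any characteristic by Proposition \ref{prop:obstructions}(3). Now apply Theorems \ref{thm:sufficient} and \ref{thm:necessary}.
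\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:Z}]
If $\Aut(A*\Z)$ is linear, then $A$ is virtually solvable by \cite[Section 4]{AG}. In characteristic zero, Theorem \ref{thm:necessary} and Proposition \ref{prop:obstructions}(4) then show that $A$ is virtually abelian.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:solvable}]
The infinite dihedral group is the only virtually solvable non-trivial free product, so both factors are freely indecomposable. Sufficiency follows from Proposition \ref{prop:multiplicity_free} and Theorem \ref{thm:sufficient}.

Conversely, if $\Aut(A*B)$ is linear in characteristic zero then $A$ is separated, and so virtually abelian by Proposition \ref{prop:obstructions}(4). Take $N$ and $F$ as in the proof of Proposition \ref{prop:multiplicity_free}. If an irreducible summand of $N\otimes\Q$ is repeated, there is a non-zero $F$-endomorphism $\nu$ of $N$ with $\nu^2=0$. The automorphism $1+|F|\nu$ of $N$ fixes the class of the extension in $H^2(F;N)$, since $|F|$ annihilates this group. So it extends to an automorphism $\alpha$ of $A$. Choose $s\in N$ with $\nu(s)\neq0$, and put $z=|F|\nu(s)$. Then $s,z,\alpha$ contradict Proposition \ref{prop:obstructions}(1). The same argument applies to $B$.
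\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:manifolds}]
The group $\pi_1M$ is the free product of the fundamental groups of the summands. In (1) these are freely indecomposable and not infinite cyclic, so Proposition \ref{prop:no_unipotents} and Theorem \ref{thm:sufficient} apply.

For (2), by Theorem \ref{thm:necessary} it is enough to show that the fundamental group $A$ of the given summand is not separated in any characteristic.
\begin{itemize}
\item A closed $\mathrm{Nil}$ or $\widetilde{\SL}_2$ manifold is finitely covered by an oriented circle bundle of non-zero Euler number over an oriented surface. A non-trivial power of the fibre is central and a product of commutators, so Proposition \ref{prop:obstructions}(2) applies.
\item For $\mathrm{Sol}$, the group $A$ is torsion-free and virtually solvable, but not virtually abelian. Proposition \ref{prop:obstructions}(4) deals with characteristic zero. In positive characteristic $A$ is not even linear: a finite index subgroup would have unipotent, hence trivial, derived subgroup.
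\item Suppose $A=\pi_1\Sigma\times\langle z\rangle$. Choose $\chi\colon\pi_1\Sigma\to\Z$ and $s\in\pi_1\Sigma$ with $\chi(s)=1$. The automorphism fixing $z$ and sending each $x\in\pi_1\Sigma$ to $xz^{\chi(x)}$ satisfies Proposition \ref{prop:obstructions}(1).\qedhere
\end{itemize}
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:raag}]
The generators $s$ and $z$ commute, and there is an automorphism $\alpha$ sending $s$ to $sz$ and fixing all other generators. Let $b$ be a vertex outside the star of $z$. Then $\alpha$ fixes $b$, and $\langle z,b\rangle$ is free of rank two, so it embeds in $\Inn(A_\Gamma)$.

Suppose $\Aut(A_\Gamma)$ has a faithful representation. Pull it back to $A_\Gamma\rtimes\langle\alpha\rangle$, and let $f$ be given by Proposition \ref{prop:function}. By Lemma \ref{lem:transvection}, $f(z^m)=0$ for some $m\geq1$. So the normal closure of $z^m$ in the free group $\langle z^m,b\rangle$ is nilpotent, which is false.
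\end{proof}

\end{document}
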